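\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=21cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[The Lane-Emden system without symmetry]{The Lane-Emden system on Cartan-Hadamard manifolds: existence and asymptotics without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cartan-Hadamard manifolds; Lane-Emden system; Nonradial solutions; Poisson equation; Stochastic completeness.}
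\subjclass[2020]{Primary: 58J05; 35J47; 35J91. Secondary: 31C12; 35B40; 35A02.}

\begin{document}

\begin{abstract}
We construct positive entire solutions of the Lane-Emden system, for all exponents with $pq>1$, on Cartan-Hadamard manifolds that need not have any symmetry. We only ask that, near infinity, the sectional curvatures be comparable to a slowly varying negative profile. This covers pinched negative curvature, as well as curvature of order $-r^{2\mu}$ for every $\mu>-1$. If the manifold is stochastically complete, we obtain an infinite-dimensional family of solutions vanishing at infinity, we find their exact asymptotics, and we show that no solution decays more slowly in all directions. If it is stochastically incomplete, small solutions cannot vanish at infinity, and the limits of both components can be prescribed. Finally, on a class of models including the hyperbolic space, we prove that the subcritical system has exactly one radial finite-energy solution, and that it marks the threshold for the existence of radial solutions.
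\end{abstract}

\maketitle

\section{Introduction}

Few semilinear problems have been studied as closely as the Lane-Emden equation
\begin{equation}\label{eq}
-\Delta u=u^p,\qquad u>0,
\end{equation}
and its Hamiltonian version, the \emph{Lane-Emden system}
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=v^q\\
-\Delta v=u^p\\
u,v>0,
\end{cases}
\end{equation}
where $p,q>0$. We consider \eqref{sys} on a \emph{Cartan-Hadamard manifold} $(\Mb^n,g)$, that is, on a complete, simply connected manifold whose sectional curvatures are nonpositive. By a solution we always mean a classical one, defined on all of $\Mb^n$.

Muratori and Soave \cite{MS2} described the radial solutions of \eqref{sys} when $\Mb^n$ is spherically symmetric and the exponents are critical or supercritical. They found that the picture depends on whether $\Mb^n$ is \emph{stochastically complete}. Our aim is to show that, on a large class of negatively curved manifolds, existence and this dichotomy require neither the symmetry nor the restriction on the exponents (Theorems \ref{thm:complete}, \ref{thm:incomplete} and \ref{thm:optimal}). We then return to the symmetric setting, and identify the feature that sets the subcritical regime apart (Theorem \ref{thm:model}).

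\subsection{Motivation and the state of the art}
We work throughout in the superlinear range $pq>1$, and write
\[
\delta:=1-\frac1{p+1}-\frac1{q+1}\in(0,1).
\]
The pair $(p,q)$ is \emph{subcritical}, \emph{critical} or \emph{supercritical} according to whether $\delta$ is smaller than, equal to or larger than $2/n$. In $\R^n$, radial solutions exist precisely when $\delta\ge 2/n$ \cite{Mit,SZ}. The Lane-Emden conjecture states that there are no solutions at all when $\delta<2/n$. It was known for $n\le4$ (see \cite{Sou}), and a proof in all dimensions has recently been announced in \cite{OA}.

Negative curvature favors existence. On the hyperbolic space $\Hb^n$, the subcritical equation \eqref{eq} has a finite-energy solution, unique up to isometries \cite{MaSa}. For every $p>1$ it also has radial solutions decaying like $r^{-1/(p-1)}$ \cite{BGGV}. Radial solutions on more general \emph{model manifolds} were studied in \cite{BFG,MS1,DMS}. As for the system, He \cite{He} obtained radial solutions on $\Hb^n$ in the subcritical regime by a variational method. In \cite{MS2} it is proved that, if $\delta\ge2/n$, every Cartan-Hadamard model carries radial solutions with any prescribed value of $u$ at the pole. They form a one-parameter family and vanish at infinity on stochastically complete models. On stochastically incomplete ones they form a two-parameter family, and at least one component has a positive limit. The same paper asks whether subcritical solutions exist on suitable Cartan-Hadamard manifolds that are far from Euclidean.

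All these constructions rely on symmetry. Without it, there are criteria for the existence or nonexistence of \emph{super}solutions (see \cite{GS,DMS}), but actual solutions are harder to produce. Shooting is no longer possible. Variational methods are not suited to supercritical exponents, and for subcritical ones minimizing sequences may drift to infinity. Finally, one cannot perturb a positive constant on a stochastically complete manifold, because there every solution has infimum zero. To our knowledge, even for the scalar equation \eqref{eq}, it was not known whether every Cartan-Hadamard manifold with curvature between two negative constants admits a solution.

\subsection{Main results and basic notions}
Let $n\ge2$, fix $o\in\Mb^n$, and let $(r,\theta)\in\R^+\times\Sb^{n-1}$ be polar coordinates about $o$. Our geometric assumption is that there are a constant $b\ge1$ and a positive function $\ell\in C^1([0,+\infty))$ such that
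\begin{equation}\label{K}\tag{K}
-\frac{b^2}{\ell^2(r)}\le \mathrm{Sec}\le-\frac{1}{\ell^2(r)}\quad\text{outside a compact set},\qquad \lim_{r\to+\infty}\ell'(r)=0 .
\end{equation}
The constant $b$ is arbitrary, and the metric need not be close to a model in any sense. Constant $\ell$ corresponds to pinched negative curvature. More generally, $\ell=c\,(1+r)^{-\mu}$ with $\mu>-1$ corresponds to curvature of order $-r^{2\mu}$. We set
\[
\Lambda(r):=1+\int_0^r\ell\,ds .
\]
Under \eqref{K}, the manifold is stochastically complete if and only if $\ell\notin L^1(\R^+)$ (see Remark \ref{rem:sc}). In the example, this means $\mu\le1$.

When $\ell\notin L^1(\R^+)$, we say that $T\in C^\infty(\Mb^n)$ is a \emph{torsion function} if, for some $c,C>0$,
\begin{equation}\label{torsion}
\Delta T=1,\qquad |\nabla T|\le C\,\ell(r),\qquad T\ge c\,\Lambda(r)\qquad\text{on }\Mb^n .
\end{equation}
In particular, $T$ is comparable to $\Lambda$. Finally, we define $\alpha,\beta,A,B>0$ by
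\[
\alpha:=\frac{q+1}{pq-1},\qquad\beta:=\frac{p+1}{pq-1},\qquad \alpha A=B^q,\qquad\beta B=A^p ,
\]
and note that $q\beta=\alpha+1$ and $p\alpha=\beta+1$.

\begin{theorem}[Solutions on stochastically complete manifolds]\label{thm:complete}
Let $\Mb^n$ be a Cartan-Hadamard manifold satisfying \eqref{K} with $\ell\notin L^1(\R^+)$, and let $p,q>0$ with $pq>1$.
\begin{enumerate}
\item[(i)] There exists a torsion function $T_0$. Moreover, for every Lipschitz function $\varphi\ge0$ on $\Sb^{n-1}$ there is a torsion function $T_\varphi$ such that $T_\varphi-T_0\to\varphi(\theta)$ uniformly as $r\to+\infty$.
\item[(ii)] For every torsion function $T$ there is $\xi_0>0$ such that, for each $\xi\in(0,\xi_0)$, system \eqref{sys} has a solution with $u(o)=\xi$, $\sup u\le2\xi$ and
\begin{equation}\label{asym}
\lim_{r\to+\infty}T^\alpha u=A,\qquad\lim_{r\to+\infty}T^\beta v=B,
\end{equation}
uniformly in $\theta$. Torsion functions that do not differ by a constant give different solutions.
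\end{enumerate}
\end{theorem}

Thus, if the curvature is of order $-r^{2\mu}$, the component $u$ is comparable at infinity to $r^{-(1-\mu)\alpha}$ for $|\mu|<1$, and to $(\log r)^{-\alpha}$ for $\mu=1$. The complementary case is much easier to treat, and its outcome is different.

\begin{theorem}[Solutions on stochastically incomplete manifolds]\label{thm:incomplete}
Let $\Mb^n$ be a Cartan-Hadamard manifold satisfying \eqref{K} with $\ell\in L^1(\R^+)$, and let $p,q>0$ with $pq>1$. There is $\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\varphi_1,\varphi_2:\Sb^{n-1}\to[0,\eps_0]$ are continuous and not both identically zero, then \eqref{sys} has a solution such that $(u,v)\to(\varphi_1(\theta),\varphi_2(\theta))$ uniformly as $r\to+\infty$.
\item[(ii)] Every solution whose components both vanish at infinity satisfies $\sup u\ge\eps_0$.
\end{enumerate}
\end{theorem}

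Hence \emph{the Lane-Emden system is solvable for all $pq>1$ on every Cartan-Hadamard manifold satisfying} \eqref{K}. The one or two free parameters found in \cite{MS2} are replaced by one or two free functions on the sphere at infinity. Our next result shows that neither the rates nor the constants in \eqref{asym} can be exceeded.

\begin{theorem}[Optimality of the decay]\label{thm:optimal}
Under the assumptions of Theorem \ref{thm:complete}, let $T$ be a torsion function. Then every solution of \eqref{sys} satisfies
\[
\liminf_{x\to\infty}T^\alpha u\le A,\qquad\liminf_{x\to\infty}T^\beta v\le B .
\]
\end{theorem}

\begin{remark}
The condition $\ell'\to0$ cannot be weakened to the boundedness of $\ell'$. That would allow models with quadratic curvature decay and polynomial volume growth, on which \eqref{eq} has no positive supersolutions for $p$ close to $1$ \cite{GS,DMS}. Since for $p=q$ a multiple of $u+v$ is such a supersolution, \eqref{sys} has no solutions either. We do not know whether critical or supercritical solutions exist on \emph{every} Cartan-Hadamard manifold.
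\end{remark}

The main ingredient of Theorem \ref{thm:complete} is a linear result. The Poisson equation on a noncompact manifold is usually solved through the Green function, which requires decaying data (see e.g.\ \cite{MSW}). We need data that are merely bounded, and for these the Green integral may diverge.

\begin{proposition}\label{prop:R}
Let $\Mb^n$ be a Cartan-Hadamard manifold satisfying \eqref{K} with $\ell\notin L^1(\R^+)$. There is a linear operator $\cR:C_b(\Mb^n)\to C^1(\Mb^n)$ such that
\[
\Delta\cR f=f\ \text{ weakly},\qquad \cR f(o)=0,\qquad|\nabla\cR f|\le C\,\|f\|_\infty\,\ell(r).
\]
Moreover, $\cR f$ is bounded if $f$ has compact support, and $\cR1\ge c\,\Lambda(r)-C$ for some $c,C>0$.
\end{proposition}

As in the classical construction of Weierstrass products, we subtract from the Green function $G(\cdot,y)$ an entire harmonic function that cancels it near $o$. Here this function is chosen positive, bounded, and concentrated behind $y$ as seen from $o$. The cancellation comes from the Harnack inequality at infinity of Anderson and Schoen \cite{AS} and Ancona \cite{An}, and the positivity gives the lower bound on $\cR1$.

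\medskip

It remains to understand whether $\xi$ really has to be small. Recall that a Cartan-Hadamard \emph{model} has metric $dr^2+\psi^2(r)g_{\Sb^{n-1}}$, where $\psi\in C^1([0,+\infty))\cap C^\infty((0,+\infty))$ is convex, $\psi(0)=0$ and $\psi'(0)=1$. Put
\[
m:=\psi^{n-1},\qquad\tau(r):=\int_0^rm\,ds,\qquad\Theta:=\tau/m .
\]
For $\delta\ge2/n$, radial solutions exist for all $\xi>0$ by \cite{MS2}. In the subcritical regime there is a finite threshold.

\begin{theorem}[Uniqueness and sharp threshold on models]\label{thm:model}
Let $\Mb^n$ ($n\ge3$) be a Cartan-Hadamard model, and let $0<\delta<2/n$. Suppose that
\begin{equation}\label{H}
2\Theta'-\delta\ \text{ has exactly one zero in }(0,+\infty),\qquad\limsup_{r\to+\infty}2\Theta'(r)<\delta .
\end{equation}
Then \eqref{sys} has exactly one radial solution $(u_*,v_*)\in L^{p+1}(\Mb^n)\times L^{q+1}(\Mb^n)$. Given $\xi>0$, a radial solution with $u(o)=\xi$ exists if and only if $\xi\le u_*(o)$.
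\end{theorem}

\begin{remark}
Setting $\kappa:=m/m'$, one computes
\[
m\kappa\,(2\Theta'-\delta)=\int_0^r\big[(2-\delta)\kappa'-\delta\big]m\,ds .
\]
Hence \eqref{H} holds for \emph{all} subcritical exponents as soon as $(\psi/\psi')'$ goes from $1$ to $0$ and takes each value in $(0,1)$ exactly once. This is the case for $\Hb^n$, and for $\psi=re^{r^\gamma}$ with any $\gamma>0$. Some assumption like \eqref{H} is needed, since the conclusion fails in $\R^n$. For scalar radial equations, criteria based on a single sign change in a Pohozaev identity go back to Yanagida and Yotsutani \cite{YY}.
\end{remark}

\subsection{Paper organization}
Section \ref{sec:prel} reduces \eqref{K} to pinched curvature and collects the potential theory we need. Proposition \ref{prop:R} is proved in Section \ref{sec:poisson}, and Theorems \ref{thm:complete} and \ref{thm:incomplete} in Section \ref{sec:exist}. Sections \ref{sec:opt} and \ref{sec:model} contain the proofs of Theorems \ref{thm:optimal} and \ref{thm:model}. The last section is independent of the others.

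The letters $c,C$ denote positive constants that may change from line to line. We use $\vee$ and $\wedge$ for maximum and minimum.

\section{Preliminary geometric and analytic tools}\label{sec:prel}

In Sections \ref{sec:prel}--\ref{sec:opt} we assume \eqref{K}.

\subsection{A conformal reduction}

\begin{lemma}\label{lem:conf}
There is a smooth function $\lambda=\lambda(r)$ on $\Mb^n$, with $c\,\ell\le\lambda\le C\ell$, such that $\tilde g:=\lambda^{-2}g$ is complete, has sectional curvatures in $[-\tilde b^2,-1]$ for some $\tilde b$, and
\[
\cL:=\lambda^2\Delta=\tilde\Delta+Y,\qquad\text{where $Y$ is a vector field with }|Y|_{\tilde g}\le\tfrac12 .
\]
Moreover, if $d$ is the distance of $\tilde g$, then for every $\nu>0$
\begin{equation}\label{slow}
\lambda^2(y)\le C_\nu\,\lambda^2(x)\,e^{\nu d(x,y)}\qquad\forall x,y\in\Mb^n .
\end{equation}
\end{lemma}

\begin{proof}
For any positive $\lambda$, the conformal change formulas give $Y=(n-2)\lambda\nabla\lambda$, so that $|Y|_{\tilde g}=(n-2)|\lambda'|$. On the plane spanned by $g$-orthonormal vectors $e_1,e_2$, they give
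\begin{equation}\label{confsec}
\widetilde{\mathrm{Sec}}=\lambda^2\,\mathrm{Sec}+\lambda\left[\nabla^2\lambda(e_1,e_1)+\nabla^2\lambda(e_2,e_2)\right]-|\nabla\lambda|^2 .
\end{equation}
It suffices to achieve $\widetilde{\mathrm{Sec}}\le-\frac14$ and $|Y|_{\tilde g}\le\frac14$, and then to double $\lambda$.

Let the bounds in \eqref{K} hold for $r\ge R_0>0$. For large $r$ we have $\ell(r)\le r/2$, and $\ell\ge\ell(r)/2$ on $[r-\ell(r),r]$. Riccati comparison on this interval yields
\begin{equation}\label{hess}
0\le\nabla^2r\le\frac{2b\coth(2b)}{\ell(r)}\,g\qquad\text{for large }r .
\end{equation}
We choose first $\eps>0$ small and then $H$ large. Since $\ell'\to0$, the function $\hat\ell:=\ell\vee(H-\eps r)$ is $\eps$-Lipschitz, satisfies $\hat\ell(0)=H$, and equals $\ell$ for large $r$. Let $r_0:=0$ and $r_{k+1}:=r_k+\hat\ell(r_k)$. Fix a smooth $\zeta:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$, and set
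\[
\lambda_0(r):=\hat\ell(r_k)+\big[\hat\ell(r_{k+1})-\hat\ell(r_k)\big]\,\zeta\Big(\frac{r-r_k}{\hat\ell(r_k)}\Big)\qquad\text{for }r\in[r_k,r_{k+1}] .
\]
Then $\lambda_0=H$ on $[0,H/3]$, and $|\lambda_0/\hat\ell-1|+|\lambda_0'|+\lambda_0|\lambda_0''|\le C\eps$ with an absolute constant $C$. Finally, let $\lambda:=\lambda_0-\phi/H$, where $\phi$ is a fixed smooth function equal to $r^2$ on $[0,R_0]$ and to $0$ on $[R_0+1,+\infty)$.

We estimate \eqref{confsec} in three regions.
\begin{itemize}
\item For $r\le R_0$, we have $\mathrm{Sec}\le0$ and $\nabla^2r^2\ge2g$, so $\widetilde{\mathrm{Sec}}\le-4\lambda/H\le-2$.
\item For $R_0\le r\le R_0+1$, we have $\widetilde{\mathrm{Sec}}\le-cH^2+C$, with $c,C$ independent of $H$.
\item For $r\ge R_0+1$, let $s:=\lambda/\ell\ge1-C\eps$. The derivatives of $\lambda$ vanish unless $r\ge H/3$, where \eqref{hess} applies. Hence $\widetilde{\mathrm{Sec}}\le-s^2+C\eps s$, with $C$ depending only on $b$.
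\end{itemize}
So $\widetilde{\mathrm{Sec}}\le-\frac14$ everywhere. As $s$ is bounded, the same computation bounds $\widetilde{\mathrm{Sec}}$ from below. The bound on $Y$ follows from $|\lambda'|\le C(\eps+1/H)$.

Since $\lambda\le C(1+r)$, the distance $d(\cdot,o)=\int_0^rds/\lambda$ is unbounded, and $\tilde g$ is complete. The derivative of $\log\ell$ with respect to this distance is $\lambda\ell'/\ell$, which tends to zero. This gives \eqref{slow}.
\end{proof}

\subsection{Barriers and harmonic functions}\label{sub:pot}
In this subsection and in Section \ref{sec:poisson}, geodesics, angles, balls and the volume element $dy$ refer to $\tilde g$. We write $|x|:=d(x,o)$, and $|\tilde\nabla F|:=\lambda|\nabla F|$ for the $\tilde g$-norm of the gradient. The word \emph{harmonic} refers to $\Delta$, or equivalently to $\cL$. The two metrics have the same rays from $o$, hence the same coordinate $\theta$.

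By comparison with $\Hb^2$,
\begin{equation}\label{angle}
\text{a geodesic segment at distance $\ge s$ from a point is seen from it under an angle $\le Ce^{-s}$.}
\end{equation}
The metric $\tilde g$ has bounded curvature and infinite injectivity radius, so local elliptic estimates hold with uniform constants. We will use the Harnack inequality and the gradient bound
\begin{equation}\label{grad}
|\tilde\nabla F(x)|\le C\Big(\operatorname*{osc}_{B_1(x)}F+\sup_{B_1(x)}\big|(\tilde\Delta+Z)F\big|\Big),
\end{equation}
valid for any vector field $Z$ with $|Z|_{\tilde g}\le1$.

Let $\Gamma$ be a point or a complete geodesic. The function $\Phi_\Gamma:=\cosh d(\cdot,\Gamma)$ is smooth, and $|\tilde\nabla\log\Phi_\Gamma|\le1$. Hessian comparison gives $\tilde\Delta d(\cdot,\Gamma)\ge(n-1)\tanh d(\cdot,\Gamma)$ off $\Gamma$, whence $\tilde\Delta\log\Phi_\Gamma\ge1$. Using also the lower curvature bound, we get
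\begin{equation}\label{logphi}
\tfrac12\le\cL\log\Phi_\Gamma\le C .
\end{equation}
In particular,
\begin{equation}\label{barrier}
-\cL\,\Phi_\Gamma^{-1/4}\ge\tfrac1{16}\,\Phi_\Gamma^{-1/4}.
\end{equation}
Therefore $-\cL$ has a minimal positive Green function $G(x,y)$. We write $Gf:=\int G(\cdot,y)f(y)\,dy$. By minimality, $G(\cdot,y)$ vanishes at infinity, and
\begin{equation}\label{minimal}
\Psi>0,\quad-\cL\Psi\ge f\ge0\qquad\Longrightarrow\qquad Gf\le\Psi .
\end{equation}

The next lemma is the solution of the Dirichlet problem at infinity given in \cite{AS}. We repeat the argument, since we need uniformity in the base point.

\begin{lemma}\label{lem:dir}
Let $y\in\Mb^n$, and let $\chi$ be a $1$-Lipschitz function from the unit sphere of $T_y\Mb^n$ to $[0,1]$, extended to be constant along the rays from $y$. There is a harmonic function $h:\Mb^n\to[0,1]$ such that
\[
|h-\chi|+|\tilde\nabla h|\le Ce^{-d(\cdot,y)/4},
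\]
with $C$ independent of $y$ and $\chi$.
\end{lemma}

\begin{proof}
By \eqref{angle}, the oscillation of $\chi$ on $B_1(x)$ is at most $Ce^{-d(x,y)}$. Let $\bar\chi(x)$ be the average of $\chi$ over $B_1(x)$, weighted with a fixed smooth cutoff function of $d^2(x,\cdot)$. The Hessian of $d^2$ is bounded on unit balls, so $|\bar\chi-\chi|+|\cL\bar\chi|\le Ce^{-d(\cdot,y)}$. By \eqref{barrier} and \eqref{minimal}, the harmonic function $h:=\bar\chi+G(\cL\bar\chi)$ satisfies $|h-\chi|\le Ce^{-d(\cdot,y)/4}$. The maximum principle gives $0\le h\le1$, and \eqref{grad} gives the gradient bound.
\end{proof}

Although $G1$ is infinite, $G$ is integrable near a geodesic.

\begin{lemma}\label{lem:tube}
For every $\eps\in(0,\frac14]$ there is $C$ such that
\[
\int G(x,y)\,e^{-\eps\,d(y,[o,x])}\,\lambda^2(y)\,dy\le C\lambda^2(x)\qquad\forall x\in\Mb^n,
\]
where $[o,x]$ is the geodesic segment from $o$ to $x$.
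\end{lemma}

\begin{proof}
Let $\Gamma$ be a complete geodesic containing $[o,x]$, and let $\Psi:=\Phi_\Gamma^{-\eps}\,\Phi_x^{\nu}$. By \eqref{logphi},
\[
\frac{\cL\Psi}{\Psi}\le-\frac\eps2+C\nu+(\eps+\nu)^2\le-\frac\eps8
\]
for a small $\nu>0$ independent of $x$. Hence $G\Psi(x)\le8\Psi(x)/\eps=8/\eps$. By \eqref{slow}, we have $e^{-\eps d(y,[o,x])}\lambda^2(y)\le C\lambda^2(x)\Psi(y)$, and the claim follows.
\end{proof}

Given a complete unit-speed geodesic $\gamma$, let $\cC_s$ be the open cone with vertex $\gamma(s)$, axis $\gamma'(s)$ and half-angle $\pi/4$. These cones shrink as $s$ increases. We will use the following \emph{Harnack inequality at infinity}. It was proved in \cite{AS} for the Laplacian of a Cartan-Hadamard manifold with pinched negative curvature. It was extended in \cite{An} to a class of operators that includes $\tilde\Delta+Y$ with $Y$ bounded, provided $\tilde\Delta+Y+c$ has a positive supersolution for some $c>0$. This condition holds by \eqref{barrier}.

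\begin{theorem}[Anderson-Schoen, Ancona]\label{thm:bhp}
There are $L,C_0>1$ such that $C_0^{-1}\le G(x,y)\le C_0$ whenever $d(x,y)=1$, and the following holds for all $\gamma$ and $s$. If $F_1,F_2$ are positive and harmonic in $\cC_s$, are continuous on its closure, and tend to zero at infinity, then
\[
\sup_{\cC_{s+L}}\frac{F_1}{F_2}\le C_0\inf_{\cC_{s+L}}\frac{F_1}{F_2}.
\]
\end{theorem}

\section{The Poisson equation with bounded data: proof of Proposition \ref{prop:R}}\label{sec:poisson}

By \eqref{angle}, there is $D_0>0$ such that segments at distance at least $D_0$ from a point are seen from it under an angle smaller than $\pi/4$. Put $D:=D_0+L+1$.

For $|y|>D$, let $\gamma$ be the unit-speed geodesic with $\gamma(0)=y$ and $\gamma(|y|)=o$. Let $h_y$ be the harmonic function given by Lemma \ref{lem:dir} for
\[
\chi_y(e):=\big(-\tilde g(e,\gamma'(0))\big)\vee0 .
\]
The formula in the proof of that lemma shows that $h_y(x)$ is jointly measurable. Since $\chi_y=1$ along the ray opposite to $o$, we have $h_y(\gamma(-s))\ge\frac12$ for a fixed large $s$. By the Harnack inequality, for every $R>0$,
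\begin{equation}\label{hlow}
c_R\le h_y\le1\qquad\text{on }B_R(y),
\end{equation}
with $c_R>0$ independent of $y$. For $|y|\le D$ we simply set $h_y\equiv1$. We define
\[
a_y:=\frac{G(o,y)}{h_y(o)},\qquad N(x,y):=a_y\,h_y(x)-G(x,y).
\]
Note that $N(o,y)=0$, and that $y\mapsto a_y$ is integrable on $B_D(o)$.

\begin{lemma}\label{lem:N}
We have $c\le a_y\le C$ for $|y|>D$. Moreover, there is $\eps\in(0,\frac14]$ such that
\begin{equation}\label{Nest}
|N(x,y)|\le C\,e^{-\eps\,d(y,[o,x])}\,G(x,y)\qquad\text{whenever }d(y,[o,x])>D .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ with $|y|>D$, and consider the cones $\cC_s$ along the geodesic $\gamma$ above. Both $G(\cdot,y)$ and $h_y$ are positive and harmonic near the closure of $\cC_1$. Both tend to zero at infinity there, because $\chi_y=0$ on $\cC_0$. For $k\ge1$, let $i_k$ and $s_k$ be the infimum and the supremum of $\omega:=G(\cdot,y)/h_y$ on $\cC_{1+kL}$.

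At the point $\gamma(L+2)$ both functions are comparable to $1$, by \eqref{hlow} and the Harnack inequality. So Theorem \ref{thm:bhp} gives $c\le i_1\le s_1\le C$. Next, $G(\cdot,y)-i_kh_y$ is either zero or positive in $\cC_{1+kL}$. Applying the theorem to this function and $h_y$, we get $s_{k+1}-i_k\le C_0(i_{k+1}-i_k)$, and hence
\[
s_{k+1}-i_{k+1}\le(1-C_0^{-1})(s_k-i_k).
\]
Thus there is $\eps\in(0,\frac14]$, independent of $y$, such that
\begin{equation}\label{osc}
c\le\omega\le C\ \text{ on }\cC_s,\qquad\operatorname*{osc}_{\cC_s}\omega\le Ce^{-\eps s}\qquad\forall s\ge L+1 .
\end{equation}
Since $o\in\cC_{L+1}$ and $a_y=\omega(o)$, the first claim follows.

Now suppose that $s:=d(y,[o,x])-D_0>L+1$. The segment $[o,x]$ is at distance at least $D_0$ from $\gamma(s)$, and its endpoint $o$ lies on the axis of $\cC_s$. By the choice of $D_0$, we have $x\in\cC_s$. Therefore \eqref{osc} yields
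\[
|N(x,y)|=h_y(x)\,|\omega(o)-\omega(x)|\le Ce^{-\eps s}\,G(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
We set
\[
\cR f(x):=\int N(x,y)\,\lambda^2(y)f(y)\,dy ,
\]
so that $\cR f(o)=0$. We may assume $\|f\|_\infty\le1$. Fix $x$, and consider the tube
\[
\Sigma:=\{y:\ d(y,[o,x])\le D+1\}.
\]
If $x'\in B_1(x)$, the segments $[o,x]$ and $[o,x']$ are at Hausdorff distance at most $1$. So \eqref{Nest} applies to $(x',y)$ for $y\notin\Sigma$, while $e^{-\eps d(y,[o,x'])}\ge c$ for $y\in\Sigma$. By Lemma \ref{lem:tube} and \eqref{slow}, the integral defining $\cR f(x')$ converges absolutely, and
\begin{equation}\label{main}
\Big|\cR f(x')-\int_\Sigma a_y\,h_y(x')\,\lambda^2(y)f(y)\,dy\Big|\le C\lambda^2(x)\qquad\forall x'\in B_1(x).
\end{equation}

\emph{The equation.} If $f$ has compact support, $\cR f$ is a bounded harmonic function minus $G(\lambda^2f)$. The latter is bounded by \eqref{barrier} and \eqref{minimal}. Hence $\cR f$ is bounded and $\cL\cR f=\lambda^2f$, that is, $\Delta\cR f=f$. For general $f$, the equation follows by cutting off $f$ and using dominated convergence, together with the local bound contained in \eqref{main}. Elliptic regularity gives $\cR f\in C^{1,1/2}_{\rm loc}$.

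\emph{The gradient bound.} Each set $\Sigma\cap\{j\le d(x,\cdot)\le j+1\}$ lies in a ball of fixed radius, so it has bounded volume. We use Lemma \ref{lem:dir}, the fact that $h_y$ is constant for $|y|\le D$, and \eqref{slow} with $\nu=\frac18$, to obtain
\[
\int_\Sigma a_y\,|h_y(x')-h_y(x)|\,\lambda^2(y)\,dy\le C\lambda^2(x)\int_\Sigma e^{-d(x,y)/8}\,dy\le C\lambda^2(x).
\]
Together with \eqref{main}, this bounds the oscillation of $\cR f$ on $B_1(x)$ by $C\lambda^2(x)$. Then \eqref{grad} gives $|\tilde\nabla\cR f|\le C\lambda^2$, that is, $|\nabla\cR f|\le C\ell$.

\emph{The lower bound.} Let $\varrho\in(0,1)$ be small, and let $\Sigma'$ be the set of points $y$ with $|y|>D$ and $d(y,[o,x])\le\varrho$. We claim that $h_y(x)\ge c$ for $y\in\Sigma'$. By \eqref{hlow}, we may assume that $d(x,y)$ exceeds a large fixed constant. We have $|y|+d(y,x)-|x|\le2\varrho$. If $\varrho$ is small in terms of $\tilde b$, Toponogov's theorem then shows that the angle at $y$ between $o$ and $x$ is at least $3\pi/4$. Thus $\chi_y(x)\ge1/\sqrt2$, and Lemma \ref{lem:dir} gives $h_y(x)\ge\frac12$, which proves the claim.

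For $f=1$ the integrand in \eqref{main} is positive. Since the $\tilde g$-arclength along $[o,x]$ is $dr/\lambda$, we conclude that
\[
\cR1(x)\ge c\int_{\Sigma'}\lambda^2\,dy-C\lambda^2(x)\ge c\int_0^{r(x)}\lambda\,dr-C-C\lambda^2(x).
\]
The last term can be absorbed, because L'H\^opital's rule gives
\begin{equation}\label{lhop}
\lim_{r\to+\infty}\frac{\ell^2}{\Lambda}=\lim_{r\to+\infty}2\ell'=0 .
\end{equation}
Hence $\cR1\ge c\Lambda-C$.
\end{proof}

Integrating the gradient bound along rays gives the first statement below. The second follows by writing $f$ as a compactly supported function plus a uniformly small one:
\begin{equation}\label{Rsize}
|\cR f|\le C\|f\|_\infty\,\Lambda,\qquad\text{and}\qquad\cR f=o(\Lambda)\ \text{ at infinity if $f$ vanishes at infinity.}
\end{equation}

\section{Existence of positive solutions: proof of Theorems \ref{thm:complete} and \ref{thm:incomplete}}\label{sec:exist}

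\subsection{The stochastically complete case}
We look for solutions of the form
\[
u=A\,w^{-\alpha},\qquad v=B\,z\,w^{-\beta},
\]
with $w,z>0$. With gradients and scalar products taken in the metric $g$, set
\[
Q:=\frac{|\nabla w|^2}{w},\qquad\cA:=-\frac w\beta\,\Delta+2\,\nabla w\cdot\nabla,\qquad E(z):=z^{q+1}-1+(\alpha-\beta)\,Q\,z .
\]
A direct computation gives
\[
-\Delta u=\alpha A\,w^{-\alpha-1}\big[\Delta w-(\alpha+1)Q\big],\qquad
-\Delta v=\beta B\,w^{-\beta-1}\big[\cA z+z\big(\Delta w-(\beta+1)Q\big)\big].
\]
On the other hand, $v^q=\alpha A\,w^{-\alpha-1}z^q$ and $u^p=\beta B\,w^{-\beta-1}$. So \eqref{sys} is equivalent to
\begin{align}
\Delta w&=z^q+(\alpha+1)Q,\label{eqw}\\
\cA z+E(z)&=0 .\label{eqz}
\end{align}
When $Q$ is small, \eqref{eqz} obeys a maximum principle that keeps $z$ close to $1$. Equation \eqref{eqw} is then a small perturbation of $\Delta w=1$, which we can solve by means of $\cR$.

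Fix a torsion function $T$. By \eqref{Rsize}, there is $\eps_1>0$ such that $|\cR f|\le T/2$ for all $f$ in
\[
X:=\{f\in C_b(\Mb^n):\ \|f\|_\infty\le\eps_1\}.
\]
For $\rho\ge1$ and $f\in X$, we put
\[
S:=\rho+T,\qquad w:=S+\cR f,\qquad\sigma:=\sup_{\Mb^n}\frac{\ell^2}{S}.
\]
By \eqref{lhop}, $\sigma\to0$ as $\rho\to+\infty$. In this subsection, constants are independent of $\rho$ and $f$, and $\rho$ is taken large. We have
\begin{equation}\label{wbounds}
\tfrac12S\le w\le\tfrac32S,\qquad|\nabla w|\le C\ell,\qquad Q\le C\,\frac{\ell^2}{S}\le C\sigma .
\end{equation}

\begin{lemma}\label{lem:mp}
Let $\zeta\in C^2(\Mb^n)$ be bounded, let $k\ge1$ be a function, and let $M_1,M_2\ge0$ be constants. If $|\cA\zeta+k\zeta|\le M_1+M_2/S$ on $\Mb^n$, then $|\zeta|\le M_1+M_2/S$.
\end{lemma}

\begin{proof}
Using $\Delta T=1$ and \eqref{wbounds}, for small $\sigma$ we find
\begin{align*}
\cA S^{-1}&=\frac1{S^2}\Big[\frac w\beta\Big(1-\frac{2|\nabla T|^2}{S}\Big)-2\nabla w\cdot\nabla T\Big]\ge0,\\
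\cA\log S&=\frac1S\Big[-\frac w\beta\Big(1-\frac{|\nabla T|^2}{S}\Big)+2\nabla w\cdot\nabla T\Big]\ge-C .
\end{align*}
Hence $\zeta_1:=\zeta-M_1-M_2/S$ satisfies $\cA\zeta_1+k\zeta_1\le0$. Since $S\to+\infty$ at infinity, for $t>0$ the function $\zeta_1-t\log S$ attains its maximum. At a maximum point we have $\cA\zeta_1\ge t\,\cA\log S\ge-Ct$, and so $\zeta_1\le Ct$ there. As $\log S\ge0$, it follows that $\zeta_1\le Ct+t\log S$ everywhere. Letting $t\to0$ gives $\zeta_1\le0$. The same argument applies to $-\zeta$.
\end{proof}

Choose $C_1>0$ with $|(\alpha-\beta)Q|\le C_1\sigma$, and let $I:=[1-C_1\sigma,1+C_1\sigma]$. For small $\sigma$ we have
\begin{equation}\label{Ebounds}
|E(1)|\le C_1\sigma,\qquad\text{and}\qquad\partial_zE\ge1,\quad|E|\le C\sigma\quad\text{on }I .
\end{equation}

\begin{lemma}\label{lem:z}
For every $f\in X$, equation \eqref{eqz} has a unique solution $z\in C^2(\Mb^n)$ with values in $I$. It satisfies $\ell\,|\nabla z|\le C\sigma$, and $z\to1$ at infinity.
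\end{lemma}

\begin{proof}
By \eqref{Ebounds}, the endpoints of $I$ are a subsolution and a supersolution. The coefficients are locally H\"older continuous, so we can solve \eqref{eqz} on an exhausting sequence of balls, with boundary value $1$ and with values in $I$. Interior estimates give a global solution in the limit. Uniqueness follows by applying Lemma \ref{lem:mp} to the difference of two solutions.

We can rewrite \eqref{eqz} as
\[
\cL z-\frac{2\beta\lambda^2}{w}\,\nabla w\cdot\nabla z=\frac{\beta\lambda^2}{w}\,E(z).
\]
The additional drift has $\tilde g$-norm $2\beta\lambda|\nabla w|/w\le C\sigma$, and the right-hand side is $O(\sigma^2)$. So \eqref{grad} gives $\lambda|\nabla z|\le C\sigma$.

Finally, $\zeta:=z-1$ solves $\cA\zeta+k\zeta=-(\alpha-\beta)Q$ with some $k\ge1$, and $Q$ vanishes at infinity by \eqref{lhop} and \eqref{wbounds}. Hence Lemma \ref{lem:mp} applies with any $M_1>0$ and a suitable $M_2$. This shows that $\zeta\to0$ at infinity.
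\end{proof}

\begin{lemma}\label{lem:contr}
For large $\rho$, the map $\mathcal F(f):=z^q-1+(\alpha+1)Q$ is a contraction of $X$ into itself.
\end{lemma}

\begin{proof}
We have $\|\mathcal F(f)\|_\infty\le C\sigma\le\eps_1$. Let $f_1,f_2\in X$ and $t:=\|f_1-f_2\|_\infty$, and label the corresponding objects by $1$ and $2$. Put $\vartheta:=w_1/w_2$. By Proposition \ref{prop:R}, \eqref{Rsize} and \eqref{wbounds},
\[
|\vartheta-1|\le Ct,\qquad|\nabla w_1-\nabla w_2|\le Ct\,\ell,\qquad|Q_1-Q_2|\le C\sigma t .
\]
Multiply the equation for $z_2$ by $\vartheta$, and subtract it from the equation for $z_1$. The result is
\[
\cA_1(z_1-z_2)+E_1(z_1)-E_1(z_2)=2\,(\vartheta\nabla w_2-\nabla w_1)\cdot\nabla z_2+(\vartheta-1)E_2(z_2)+(\alpha-\beta)(Q_2-Q_1)z_2 .
\]
By Lemma \ref{lem:z} and \eqref{Ebounds}, each term on the right is bounded by $C\sigma t$. On the left, $E_1(z_1)-E_1(z_2)=k(z_1-z_2)$ with $k\ge1$. Lemma \ref{lem:mp} gives $|z_1-z_2|\le C\sigma t$, and hence $\|\mathcal F(f_1)-\mathcal F(f_2)\|_\infty\le C\sigma t$.
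\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
(i) By Proposition \ref{prop:R}, $T_0:=\cR1+C$ is a torsion function for large $C$. Given $\varphi$, we apply Lemma \ref{lem:dir} with $y=o$ to a multiple of $\varphi$. This gives a bounded harmonic function $h\ge0$ tending to $\varphi$ at infinity. By \eqref{slow}, $|\tilde\nabla h|\le Ce^{-|x|/4}\le C\lambda^2$, that is, $|\nabla h|\le C\ell$. So $T_\varphi:=T_0+h$ is a torsion function.

(ii) For large $\rho$, let $f$ be the fixed point of $\mathcal F$. Since $\Delta w=1+f$, the pair $(w,z)$ solves \eqref{eqw}--\eqref{eqz}, and it is smooth by elliptic regularity. So $(u,v)$ solves \eqref{sys}.

We have $u(o)=A(\rho+T(o))^{-\alpha}$, which takes every small positive value as $\rho$ varies. Since $w\ge\rho$, we also have $\sup u\le2u(o)$ for large $\rho$. At infinity, $z\to1$ and $Q\to0$, so that $f=\mathcal F(f)\to0$. Then \eqref{Rsize} gives $w/T\to1$, which proves \eqref{asym}.

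Finally, $u$ determines $w$, and $\rho+T=w-\cR(\Delta w-1)$. Hence $u$ determines $T$ up to an additive constant.
\end{proof}

\subsection{The stochastically incomplete case}

\begin{proof}[Proof of Theorem \ref{thm:incomplete}]
We first show that $W:=G(\lambda^2)$, which solves $-\Delta W=1$, is bounded and vanishes at infinity. For integers $j\ge0$, let
\[
t_j:=e^{j/4}\,\Phi_o^{-1/4},\qquad\Psi_j:=\frac{t_j}{1+t_j}.
\]
By \eqref{barrier} and concavity, $-\cL\Psi_j\ge\frac1{16}t_j(1+t_j)^{-2}$. On the shell $\{j\le|x|\le j+1\}$ this is bounded below by a positive constant independent of $j$. Let $\lambda_j$ be the maximum of $\lambda$ on that shell. Then \eqref{minimal} and \eqref{slow} give
\[
W\le C\sum_j\lambda_j^2\,\Psi_j,\qquad\sum_j\lambda_j^2\le C\int_0^{+\infty}\ell\,dr<+\infty .
\]
Each $\Psi_j$ is at most $1$ and vanishes at infinity, so the claim follows. Put $M:=\sup W$.

(i) We use the classical monotone iteration. Let $s:=1/(2M)$, and require $2\eps_0\le s^\alpha\wedge s^\beta$. By Lemma \ref{lem:dir} and uniform approximation, there are harmonic functions $h_1,h_2$ with values in $[0,\eps_0]$ that tend to $\varphi_1,\varphi_2$ at infinity. Consider the order-preserving map
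\[
(u,v)\mapsto\big(h_1+G(\lambda^2v^q),\ h_2+G(\lambda^2u^p)\big).
\]
It preserves the bounds $0\le u\le s^\alpha$ and $0\le v\le s^\beta$, because $Ms^{q\beta}=s^\alpha/2$ and $Ms^{p\alpha}=s^\beta/2$. Its iterates starting from $(0,0)$ therefore increase to a fixed point. Both components are positive, since $h_1$ or $h_2$ is. So the fixed point solves \eqref{sys}, and it has the required limits because $W\to0$ at infinity.

(ii) If $u,v\to0$ at infinity, comparison with multiples of $W$ gives $\sup u\le M(\sup v)^q$ and $\sup v\le M(\sup u)^p$. Hence $\sup u\ge M^{-\alpha}\ge\eps_0$.
\end{proof}

\begin{remark}\label{rem:sc}
If $\ell\notin L^1(\R^+)$, then $T_0\to+\infty$ and $\Delta T_0=1$, so $\Mb^n$ is stochastically complete by Khas'minskii's test. If $\ell\in L^1(\R^+)$, the mean exit time $W$ is finite, so $\Mb^n$ is stochastically incomplete. Both criteria can be found in \cite[Section 6]{Gri}.
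\end{remark}

\section{Optimality of the decay: proof of Theorem \ref{thm:optimal}}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $L_u$ and $L_v$ be the two lower limits. We first check that they are finite. For $t>\min T$, let $U(t)$ and $V(t)$ be the minima of $u$ and $v$ on the compact set $\{T\le t\}$. By superharmonicity, they are attained on $\{T=t\}$.

The function $u-V(2t)^q\,(2t-T)$ is superharmonic in $\{T<2t\}$ and positive on the boundary. Hence $U(t)\ge t\,V(2t)^q$, and likewise $V(2t)\ge2t\,U(4t)^p$. Since $\alpha+q+1=pq\,\alpha$, these inequalities give
\[
(4t)^\alpha\,U(4t)\le4^\alpha\big[t^\alpha U(t)\big]^{\frac1{pq}}.
\]
As $pq>1$, the quantity $t^\alpha U(t)$ stays bounded along $t=4^j$. So $L_u$ is finite, and in the same way so is $L_v$.

Next we show that $\alpha L_u\ge L_v^q$. We may assume $L_v>0$. Let $0<k<L_v$, so that $-\Delta u\ge k^q\,T^{-\alpha-1}$ near infinity. For $\mu>0$ we have
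\[
-\Delta T^{-\mu}=\mu\,T^{-\mu-1}\Big(1-(\mu+1)\frac{|\nabla T|^2}{T}\Big),
\]
and $|\nabla T|^2/T\to0$ by \eqref{lhop}. Therefore, outside a large ball that does not depend on $M>0$, the function
\[
u-\frac{k^q}{\alpha}\,T^{-\alpha}+M\,T^{-\alpha-1}
\]
is superharmonic. Its lower limit at infinity is nonnegative, and for large $M$ it is positive on the boundary of the ball. So it is nonnegative outside the ball, which gives $\alpha L_u\ge k^q$. Letting $k\uparrow L_v$ proves the claim.

By symmetry, $\beta L_v\ge L_u^p$. Recalling the definition of $A$ and $B$, we obtain
\[
\frac{L_u}{A}\ge\Big(\frac{L_v}{B}\Big)^q\ge\Big(\frac{L_u}{A}\Big)^{pq}.
\]
Hence $L_u\le A$, and then $L_v\le B$.
\end{proof}

\section{The subcritical regime on models: proof of Theorem \ref{thm:model}}\label{sec:model}

We now work under the assumptions of Theorem \ref{thm:model}. Radial solutions satisfy
\begin{equation}\label{ode}
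(mu')'+m\,v^q=0,\qquad(mv')'+m\,u^p=0,\qquad u'(0)=v'(0)=0,
\end{equation}
and, as long as they are positive, they are determined by $(u(0),v(0))$. We borrow three facts from \cite{MS2}, all valid for arbitrary $p,q>0$.
\begin{enumerate}
\item[(a)] The Pohozaev function
\[
P:=\tau\Big(u'v'+\frac{u^{p+1}}{p+1}+\frac{v^{q+1}}{q+1}\Big)+m\Big(\frac{uv'}{p+1}+\frac{u'v}{q+1}\Big)
\]
satisfies $P'=(2\Theta'-\delta)\,m\,u'v'$ \cite[Proposition 2.5]{MS2}.
\item[(b)] If $u_1(0)=u_2(0)$ and $v_1(0)<v_2(0)$, then $u_1-u_2$ and $v_2-v_1$ are strictly increasing as long as both solutions are positive \cite[Lemma 2.7]{MS2}.
\item[(c)] For every $u(0)>0$ one can choose $v(0)>0$ so that either the solution stays positive forever, or its components first vanish at the same radius \cite[Lemmas 3.2 and 3.3]{MS2}.
\end{enumerate}

For $R\in(0,+\infty]$, norms are taken with respect to $d\tau=m\,dr$ on $(0,R)$. We set
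\[
k_R(r):=\int_r^R\frac{ds}{m},\qquad G_Rf(r):=\int_r^R\frac1{m(s)}\Big(\int_0^sf\,d\tau\Big)ds=\int_0^Rk_R(r\vee s)f(s)\,d\tau(s).
\]
An \emph{$R$-state} is a pair of bounded positive functions with $u=G_R(v^q)$, $v=G_R(u^p)$ and finite energy
\[
\mathcal E:=\int u^{p+1}d\tau=\int v^{q+1}d\tau=\int u'v'\,d\tau .
\]
The three integrals agree by Fubini's theorem. For $R<+\infty$, the $R$-states are the solutions of \eqref{ode} that are positive on $[0,R)$ and vanish at $R$. The $\infty$-states are the radial solutions of \eqref{sys} in $L^{p+1}\times L^{q+1}$.

Since $d\log m/d\log\tau=1-\Theta'$, condition \eqref{H} gives $m\ge c\,\tau^{1-\delta'/2}$ for large $r$, with some $\delta'<\delta$. Near $0$, $m$ is comparable to $\tau^{1-1/n}$, and $\delta<2/n$. Therefore
\begin{equation}\label{int}
\int_0^{+\infty}k_\infty\,\tau^{-\delta}\,d\tau=\frac1{1-\delta}\int_0^{+\infty}\frac{\tau^{1-\delta}}{m^2}\,d\tau<+\infty .
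\end{equation}

We write $f_1\preceq f_2$ if $f_1\ge0$, $f_2>0$ and $f_1/f_2$ is nonincreasing. This is the monotone ratio order familiar from total positivity \cite{Kar}. It is preserved by positive powers. By the monotone form of L'H\^opital's rule, it is also preserved by each of the two integrations in $G_R$:
\begin{equation}\label{order}
f_1\preceq f_2\qquad\Longrightarrow\qquad-(G_Rf_1)'\preceq-(G_Rf_2)'\quad\text{and}\quad G_Rf_1\preceq G_Rf_2 .
\end{equation}
Our strategy is to show that any two states have a common lower bound which is itself a state, and that ordered states coincide.

\begin{lemma}\label{lem:lower}
Given a finite, possibly empty, family of $R$-states $(u_i,v_i)$, there is an $R$-state $(u,v)$ such that $u\preceq u_i$ and $v\preceq v_i$ for all $i$. Moreover, every $R$-state is bounded in terms of an upper bound on its energy, uniformly in $R$.
\end{lemma}

\begin{proof}
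Consider nonincreasing functions $w,z\ge0$ with $\|w\|_{p+1}\le1$ and $\|z\|_{q+1}\le1$, and let
\[
J(w,z):=\iint k_R(r\vee s)\,w^p(r)\,z^q(s)\,d\tau(r)\,d\tau(s).
\]
By monotonicity, $w\le\tau^{-1/(p+1)}$ and $z\le\tau^{-1/(q+1)}$. So the integrand is dominated by a fixed function, whose integral is a multiple of \eqref{int}. In particular $J$ is bounded, and testing with truncations shows that $G_R(w^p)\in L^{q+1}$ and $G_R(z^q)\in L^{p+1}$.

We maximize $J$ under the additional constraints $w\preceq u_i$ and $z\preceq v_i$. The supremum $J_*$ is positive, as one sees by taking multiples of $\prod_iu_i$ and $\prod_iv_i$, cut off at a small radius. It is attained, by Helly's theorem, Fatou's lemma and dominated convergence.

Let $(w,z)$ be a maximizer. By \eqref{order}, the normalization of $G_R(w^p)$ is an admissible replacement for $z$. The equality case in H\"older's inequality then gives $G_R(w^p)=J_*z$ almost everywhere. Likewise $G_R(z^q)=J_*w$. Since $pq\neq1$, suitable multiples $u,v$ of $w,z$ satisfy $u=G_R(v^q)$ and $v=G_R(u^p)$, and their energy is
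\begin{equation}\label{energy}
\mathcal E=J_*^{-1/\delta}.
\end{equation}

It remains to bound any such pair. By \eqref{int}, the region $\{\tau\ge1\}$ contributes to $u$ and $v$ an amount controlled by $\mathcal E$. Near the origin, $G_R$ turns a bound $\tau^{-t}$ with $t<1$ into a bound $\tau^{-t'}$, for any $t'\ge0$ with $t'>t-2/n$. So each passage through the two equations changes the exponent in $u\le C\tau^{-t}$, up to an arbitrarily small loss, according to
\[
t\mapsto q\Big(pt-\frac2n\Big)-\frac2n=\frac{2\alpha}n+pq\Big(t-\frac{2\alpha}n\Big),
\]
until one of the components is bounded. We start from $t=\frac1{p+1}=\delta\alpha<\frac{2\alpha}{n}$, so this happens after finitely many steps. The other component is then bounded too.
\end{proof}

\begin{proposition}\label{prop:uniq}
For each $R\in(0,+\infty]$ there is exactly one $R$-state.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lower}, an $R$-state exists, and it is enough to show that two $R$-states with $u_0\preceq u_1$ and $v_0\preceq v_1$ coincide. By \eqref{order}, the positive ratios $u_0'/u_1'$ and $v_0'/v_1'$ are nonincreasing, and so is their product $\omega$.

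Since $\Theta'(0)=1/n$, the function $2\Theta'-\delta$ is positive before its zero $\bar r$ and negative after it. Let $\bar\omega:=\omega(\bar r\wedge R)$, and let $P_0,P_1$ be the two Pohozaev functions. By (a), the function $\Pi:=P_0-\bar\omega P_1$ satisfies
\[
\Pi(0)=0,\qquad\Pi'=(2\Theta'-\delta)(\omega-\bar\omega)\,m\,u_1'v_1'\ge0 .
\]
If $R<+\infty$, then $\Pi(R)=(\omega(R)-\bar\omega)\,\tau(R)\,u_1'(R)v_1'(R)\le0$.

If $R=+\infty$, then $\Pi\to0$ along a sequence of radii tending to infinity. Indeed, the first term of each $P_i$ is $\tau$ times a function in $L^1(d\tau)$, so both first terms tend to zero along a common sequence. For the other terms, $m|v_i'|$ is increasing, so that
\[
m\,u_i|v_i'|\le\int_r^{+\infty}u_i'v_i'\,d\tau\to0 ,
\]
and similarly for $m\,v_i|u_i'|$.

In both cases $\Pi\equiv0$, so $\omega$ is constant. Then each of its two factors is constant, and $u_0=c\,u_1$. The equations give $c^{pq}=c$. Hence $c=1$, and the two states coincide.
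\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The first claim is Proposition \ref{prop:uniq} with $R=+\infty$. Let $(u_R,v_R)$ be the $R$-state, extended by zero, and let $\xi_R:=u_R(0)$.

We show that $R\mapsto\xi_R$ is continuous on $(0,+\infty]$. By uniqueness, $(u_R,v_R)$ is the state produced by Lemma \ref{lem:lower} from the empty family. The corresponding $J_*$ is positive, finite and nondecreasing in $R$. So, if $R_j\to R$, the energies are bounded and bounded away from zero by \eqref{energy}, and the states are uniformly bounded. By Helly's theorem, every subsequence has a further subsequence that converges pointwise. Thanks to \eqref{int}, dominated convergence applies in the integral equations, including at $r=0$, and in the identity $\mathcal E=J(u,v)$. The limit is therefore nontrivial, and it is the $R$-state. Hence $\xi_{R_j}\to\xi_R$.

Now let $R<+\infty$. The $R$-state is the only solution of \eqref{ode} with $u(0)=\xi_R$ that is positive on $[0,R)$. Indeed, if there were another one, we could label the two as in (b), and obtain $u_1(R)>0$ and $v_2(R)>0$. This is impossible, since one of the two pairs vanishes at $R$. It follows that $R\mapsto\xi_R$ is injective on $(0,+\infty]$, and that no radial solution of \eqref{sys} has $u(0)=\xi_R$ with $R<+\infty$.

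The integral equations give $\xi_R\ge\big(\int_0^R\Theta\,dr\big)^{-\alpha}$, which diverges as $R\to0$. So $R\mapsto\xi_R$ is decreasing, and it maps $(0,+\infty)$ onto $(\xi_\infty,+\infty)$. This excludes radial solutions with $\xi>\xi_\infty=u_*(o)$. If instead $\xi\le\xi_\infty$, the second alternative in (c) cannot occur, and a radial solution with $u(o)=\xi$ exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. \textbf{125} (1987), 495--536.

\bibitem{AS} M. T. Anderson, R. Schoen, \emph{Positive harmonic functions on complete manifolds of negative curvature}, Ann. of Math. \textbf{121} (1985), 429--461.

\bibitem{BFG} E. Berchio, A. Ferrero, G. Grillo, \emph{Stability and qualitative properties of radial solutions of the Lane-Emden-Fowler equation on Riemannian models}, J. Math. Pures Appl. \textbf{102} (2014), 1--35.

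\bibitem{BGGV} M. Bonforte, F. Gazzola, G. Grillo, J. L. V\'azquez, \emph{Classification of radial solutions to the Emden-Fowler equation on the hyperbolic space}, Calc. Var. Partial Differential Equations \textbf{46} (2013), 375--401.

\bibitem{DMS} A. De Luca, M. Muratori, N. Soave, \emph{On the subcritical Lane-Emden equation on Riemannian models with polynomial volume growth}, arXiv:2512.17428.

\bibitem{Gri} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem{GS} A. Grigor'yan, Y. Sun, \emph{On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{67} (2014), 1336--1352.

\bibitem{He} H. He, \emph{On a semilinear elliptic systems in hyperbolic space}, arXiv:1206.3952.

\bibitem{Kar} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

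\bibitem{MaSa} G. Mancini, K. Sandeep, \emph{On a semilinear elliptic equation in $\Hb^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 635--671.

\bibitem{Mit} E. Mitidieri, \emph{A Rellich type identity and applications}, Comm. Partial Differential Equations \textbf{18} (1993), 125--151.

\bibitem{MSW} O. Munteanu, C.-J. A. Sung, J. Wang, \emph{Poisson equation on complete manifolds}, Adv. Math. \textbf{348} (2019), 81--145.

\bibitem{MS1} M. Muratori, N. Soave, \emph{Some rigidity results for Sobolev inequalities and related PDEs on Cartan-Hadamard manifolds}, arXiv:2103.08240.

\bibitem{MS2} M. Muratori, N. Soave, \emph{The Lane-Emden system on Cartan-Hadamard manifolds: asymptotics and rigidity of radial solutions}, arXiv:2303.15902.

\bibitem{OA} OpenAI, \emph{The subcritical H\'enon-Lane-Emden conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{SZ} J. Serrin, H. Zou, \emph{Existence of positive solutions of the Lane-Emden system}, Atti Sem. Mat. Fis. Univ. Modena \textbf{46} (1998), suppl., 369--380.

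\bibitem{Sou} P. Souplet, \emph{The proof of the Lane-Emden conjecture in four space dimensions}, Adv. Math. \textbf{221} (2009), 1409--1427.

\bibitem{YY} E. Yanagida, S. Yotsutani, \emph{Classification of the structure of positive radial solutions to $\Delta u+K(|x|)u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{124} (1993), 239--259.

\end{thebibliography}

\end{document}
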